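# The finiteness length of asymptotic mapping class groups of simply connected Cantor manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finiteness properties of the asymptotic mapping class group $\mathcal B_{d,r}(O,Y)$ for all simply connected manifolds $O$ and $Y$ of dimension $n\ge5$, where $Y$ is closed and $O$ has spherical or empty boundary. The group is of type $F_\infty$ whenever $O$ is a sphere or $4\nmid n$, with no cancellation, inclusion or intersection hypothesis. In general, its finiteness length is read off from the intersection forms of $O$ and $Y$, and every finite value occurs.

## 1. Introduction

Aramayona, Bux, Flechsig, Petrosyan and Wu [ABFPW] extended the asymptotic mapping class groups of Funar–Kapoudjian [FK] to all dimensions. Let $O$ and $Y$ be compact connected oriented smooth $n$-manifolds, with $Y$ closed, and let $d\ge2$ and $r\ge1$. A *piece* is a copy of $Y$ minus $d+1$ balls. The *Cantor manifold* $\mathcal C_{d,r}(O,Y)$ is obtained by deleting $r$ balls from $O$ and attaching a $d$-ary tree of pieces along each new boundary sphere. A *suited submanifold* is a connected union of the punctured $O$ with finitely many pieces. The group $\mathcal B_{d,r}(O,Y)$ consists of proper isotopy classes of diffeomorphisms which, outside a suited submanifold, map pieces to pieces by the canonical identifications.

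By [ABFPW, Theorem 1.6], this group is of type $F_\infty$ under three assumptions: the Cantor manifold has the cancellation, inclusion and intersection properties; suited submanifolds have mapping class groups of type $F_\infty$; and certain piece complexes are highly connected. Above dimension three, these assumptions are verified there for $O=S^{2m}$ and $Y=S^{2m}$ or $S^m\times S^m$, with $m\ge3$ [ABFPW, Theorem 1.11]. The subsequent work that we know of concerns surfaces, handlebodies and graphs [AACSW, ABKL, DZ, HKUW]. A recurring pattern, seen also in [GLU], is that a Cantor set of ends gives type $F_\infty$, while finitely many ends give finite finiteness length.

In dimension at least five, closed simply connected manifolds have mapping class groups of type $F_\infty$, by Sullivan [Su]. This suggests the following.

**Question.** For which simply connected $O$ and $Y$ of dimension at least five is $\mathcal B_{d,r}(O,Y)$ of type $F_\infty$?

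We answer this completely, and compute the finiteness length in the remaining cases.

### Statement of results

Suppose $4\mid n$. For a simply connected $n$-manifold $M$, let $\Pi(M)\subset H_{n/2}(M;\mathbb Q)$ be the space of classes in the rational Hurewicz image on which the Pontryagin classes vanish. Let $b^+$ and $b^-$ be the limits, as $k\to\infty$, of the positive and negative indices of the intersection form on $\Pi(O\#Y^{\#k})$. Both indices are nondecreasing in $k$. Set
$$p(O,Y)=\begin{cases}\min(b^+,b^-)&\text{if }4\mid n,\ \max(b^+,b^-)=\infty\text{ and }\min(b^+,b^-)>0,\\ \infty&\text{otherwise.}\end{cases}$$

**Theorem 1.1.** *Let $O$ and $Y$ be compact simply connected oriented manifolds of dimension $n\ge5$, with $Y$ closed and $\partial O$ a possibly empty union of standard spheres. Let $d\ge2$, $r\ge1$ and $k\geq 1$. The following are equivalent:*

1. *$\mathcal B_{d,r}(O,Y)$ is of type $F_k$;*
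2. *$\mathcal B_{d,r}(O,Y)$ is of type $FP_k$;*
3. *$k<p(O,Y)$.*

### 1.1. Applications

If $H_{n/2}(O;\mathbb Q)=0$, the two indices are superadditive in $k$, so each of $b^\pm$ is $0$ or $\infty$. We obtain:

**Corollary 1.2.** *For $O$ and $Y$ as above, $\mathcal B_{d,r}(O,Y)$ is of type $F_\infty$ if $4\nmid n$, or if $H_{n/2}(O;\mathbb Q)=0$. In particular, $\mathcal B_{d,r}(S^n,Y)$ is of type $F_\infty$ for every closed simply connected $Y$ of dimension $n\ge5$.*

On the other hand, $\Pi(\#^k\mathbb{HP}^2)$ is positive definite of dimension $k-1$. Hence:

**Corollary 1.3.** *For every $p\ge1$, the group $\mathcal B_{d,r}(\#^p(S^4\times S^4),\mathbb{HP}^2)$ is of type $F_{p-1}$ but not of type $FP_p$. For $p=1$ it is not finitely generated.*

In these examples the space of ends is a Cantor set, and every suited submanifold has mapping class group of type $F_\infty$.

**A note on the hypotheses.** Some restriction on fundamental groups is necessary: $\mathcal B_{d,r}(T^n,S^n)$ surjects onto $\operatorname{Map}(T^n)$, which is not finitely generated for $n\ge6$ (see [ABFPW, §2.1.3]). We make no claim in dimension four.

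### 1.2. Method

We do not use piece complexes. Instead, we give a compactly supported mapping class a norm, namely the number of summands $Y$ needed to support it. The problem then reduces to the coarse connectivity of the resulting metric group (Sections 2 and 3). This property passes through extensions, so surgery and rational homotopy theory reduce it to groups of matrices (Section 4).

For matrices we use complexes of orthogonal frames (Sections 5–7), in the tradition of [Ch, GRW]. The obstruction to type $FP_p$ comes from the special cycles of Kudla–Millson [KM] (Section 8). General connectivity tools are collected in the appendix.

## 2. Cantor manifolds and quasi-automorphism groups

Fix $O,Y,d,r$ as in Theorem 1.1, and abbreviate the Cantor manifold and its group to $\mathcal C$ and $\mathcal B$. Let $I$ be the set of pieces, which is the vertex set of a forest, and let $I_i$ be the subtree with root $i$. Write $\Sigma$ for the group of finitary permutations of $I$. The letters $S,T$ denote finite subsets of $I$.

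By [ABFPW, Proposition 4.3], there is an exact sequence
$$1\to\operatorname{Map}_c(\mathcal C)\to\mathcal B\to V_{d,r}\to1,$$
where $V_{d,r}$ is the Higman–Thompson group and $\operatorname{Map}_c(\mathcal C)$ is the direct limit of the mapping class groups of suited submanifolds.

### 2.1. A model

If $M$ is obtained from a simply connected $\hat M$ by deleting $b$ balls, restriction to the balls gives an exact sequence
$$\pi_1\operatorname{Diff}_\partial(\hat M)\to\pi_1(\operatorname{Fr}^+\hat M)^b\to\operatorname{Map}(M)\to\operatorname{Map}(\hat M)\to1.\tag{1}$$
The group $\pi_1(\operatorname{Fr}^+\hat M)$ is $\mathbb Z/2$ if $\hat M$ is spin and trivial otherwise, and the second map is given by boundary twists. Thus capping a boundary sphere of $O$ divides $\mathcal B$ by a subgroup of order at most two, and we may assume that $\partial O$ is one sphere.

Taking connected sums of $O$ and $Y$ with homotopy spheres does not change $p(O,Y)$. So we may also assume that the gluing parametrizations extend over the deleted balls.

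The disc theorem now gives the following model. Choose a Euclidean ball $\mathbb D$ in a collar of $\partial O$, and round balls $B_i\subset\mathbb D$ nested according to the forest. Choose round balls $D_i\subset B_i$ disjoint from the children of $B_i$, so that all the $B_i$, with their contents, are homothetic. Then $\mathcal C$ is obtained by deleting the limit Cantor set and replacing each $D_i$ by a copy $Y_i$ of $Y$ minus a ball. The homotheties give the rigid structure.

Let $O'$ be the complement of the collar. Join each $Y_i$ to $O'$ by a thin tube, the tubes being disjoint. Let $W_S$ be the union of $O'$, the $Y_i$ for $i\in S$, and their tubes. Then
$$W_S\cong O\#Y^{\#|S|},\qquad W_S\simeq O\vee\bigvee_{i\in S}Y_i .$$
Let $G_S\subset\operatorname{Map}_c(\mathcal C)$ be the image of $\operatorname{Map}(W_S)$, and let $G=\bigcup_SG_S$. Any two finite systems of tubes are isotopic, since they lie in a simply connected manifold of dimension at least five. So $G_S$ does not depend on the tubes.

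Put $\Lambda=\mathbb Z/2$ if $O\#Y$ is spin, and $\Lambda=0$ otherwise.

**Lemma 2.1.** *If a suited submanifold $M$ has set of pieces $S\ne\emptyset$ and $b$ suited boundary spheres, then $\operatorname{Map}(M)=\operatorname{Map}(W_S)\times\Lambda^b$. In particular, $G=\varinjlim\operatorname{Map}(W_S)$.*

*Proof.* Capping the $b$ spheres gives a manifold $\hat M$ which is $W_S$ with a collar attached. Hence the first map of (1) is zero, and the capping map is split by $\operatorname{Map}(W_S)$. Boundary twists are central. ∎

### 2.2. Quasi-automorphisms

Let $Q$ be the group of $\Lambda$-equivariant permutations of $I\times\Lambda$ which, for all but finitely many $i$, are *canonical* on $I_i\times\Lambda$. This means that they are the product of the standard identification $I_i\to I_j$, for some $j$, with a translation of $\Lambda$. There is a surjection $Q\to V_{d,r}$. The finitary elements of $Q$ form the subgroup $K=\Lambda\wr_I\Sigma$.

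Given $h\in Q$, choose a suited set of pieces $S$ outside which $h$ is canonical. Move the balls $D_i$ for $i\in S$, and the maximal balls $B_i$ for $i\notin S$, to those indexed by $h(i)$. Do so through disjoint round balls in $\mathbb D$, rotating each by the loop in $SO(n)$ that its label in $\Lambda$ specifies.

The ordered configuration spaces of $\mathbb D$ are simply connected, so this motion is unique up to homotopy. Isotopy extension gives an element $\bar h\in\mathcal B$, independent of $S$, and $h\mapsto\bar h$ is a homomorphism. We have $\bar hG_S\bar h^{-1}=G_{hS}$, and finitary permutations of $I\setminus S$ centralize $G_S$.

**Proposition 2.2.** *There is an exact sequence*
$$1\to K\to G\rtimes Q\to\mathcal B\to1,$$
*with maps $k\mapsto(\bar k^{-1},k)$ and $(g,h)\mapsto g\bar h$.*

*Proof.* The image of $Q$ surjects onto $V_{d,r}$ and contains the factors $\Lambda^b$ of Lemma 2.1. So the last map is onto.

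It remains to see that $\bar h\in G$ exactly when $h\in K$. An element of $K$ supported on $S$ is realized inside a ball which contains the $D_i$, $i\in S$, and meets no other $D_i$. So its image lies in $G_S$. Conversely, if $\bar h\in G$ then $h$ is trivial in $V_{d,r}$. Modulo $K$, it is therefore a product of translations on the complementary subtrees of a suited submanifold. By Lemma 2.1, applied to a large suited submanifold, these translations are trivial. ∎

For $\Lambda=0$ and $(d,r)=(2,1)$, the group $Q$ is the quasi-automorphism group $QV$, which was studied in [NS] and shown to be of type $F_\infty$ in [AAF]. We need a variant, which we prove by Brown's method [Br, §4].

**Lemma 2.3.** *The subgroup of $Q$ fixing each point of $S\subset I$ is of type $F_\infty$.*

*Proof.* Let $\mathcal T$ be the vertex set of the rooted $d$-ary tree. A *chart* is an equivariant injection $\mathcal T\times\Lambda\to(I\setminus S)\times\Lambda$ which is canonical on all but finitely many subtrees, taken up to translation by $\Lambda$. A *marking* is a finite set of disjoint charts covering all but finitely many points of $I$. Its *height* is the number of uncovered points.

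A simple expansion replaces a chart by its restrictions to the $d$ maximal proper subtrees. Expansions make the markings into a directed, hence contractible, poset. A marking of height $k$ has $r+k(d-1)$ charts. So our group is transitive on the markings of each height, and it has finite stabilizers.

The poset below a marking $x$ is covered by the cones lying below its simple contractions. Such a contraction uses $d$ charts of $x$ and an uncovered point outside $S$. Several cones intersect exactly when they use disjoint charts and distinct points, and then their intersection is again a cone. By Lemma A.1, the connectivity of the nerve of this cover tends to infinity with the height of $x$. Brown's criterion (Theorem A.3) finishes the proof. ∎

## 3. The complex

### 3.1. Support norms

A *support structure* on a group $\Gamma$ is an increasing family of subgroups $\Gamma_S$ with union $\Gamma$. It defines
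$$\|g\|=\min\{|S|:g\in\Gamma_S\}$$
and a left-invariant pseudometric $\|g^{-1}h\|$. Subgroups inherit support structures by intersection, and quotients by taking images.

Let $R_a(\Gamma)$ be the Rips complex, whose simplices are the finite sets of diameter at most $a$. We say that $\Gamma$ is *coarsely $q$-connected* if for every $a$ there is $b\ge a$ such that all spheres of dimension at most $q$ in $R_a(\Gamma)$ are null-homotopic in $R_b(\Gamma)$. We call $\Gamma$ *tame* if this holds for every $q$. These properties are invariant under coarse equivalence and pass to Lipschitz retracts.

A *$\Sigma$-group* is a group with a support structure and an action of $\Sigma$ such that $\sigma\Gamma_S=\Gamma_{\sigma S}$. The group $G$ is an example. We use the following fact without further comment.

**Observation 3.1.** *Two support structures that are compatible with the same action of $\Sigma$, and consist of finitely generated groups, give coarsely equivalent norms.*

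Indeed, each $\Gamma_S$ lies in some $\Gamma'_T$, and by symmetry $|T|$ can be bounded in terms of $|S|$.

**Lemma 3.2.** *Let $\pi:\Gamma\to\bar\Gamma$ be a surjection with kernel $N$.*

1. *If $N$ is coarsely $(q-1)$-connected, then for every $a$ there are $b$ and a map $s:R_a(\bar\Gamma)^{(q)}\to R_b(\Gamma)$ with $\pi s$ homotopic to the inclusion. In particular, if moreover $\Gamma$ is coarsely $q$-connected, then so is $\bar\Gamma$.*
2. *If $N$ and $\bar\Gamma$ are coarsely $q$-connected, then so is $\Gamma$.*

*Proof.* For a simplex $\sigma$ of $R_a(\bar\Gamma)$, the set $\pi^{-1}\sigma$ lies within distance $a$ of each coset of $N$ that it contains. So these sets have the coarse connectivity of $N$, with constants independent of $\sigma$. By induction on skeleta we construct $s$ with $s(\sigma)\subset R_b(\pi^{-1}\sigma)$. Then $\pi s(\sigma)\subset\sigma$, which proves (1).

For (2), let $f$ be a simplicial sphere of dimension at most $q$ in $R_a(\Gamma)$. Then $\pi f$ bounds in $R_{a'}(\bar\Gamma)^{(q+1)}$, where $a'$ depends only on $a$. By (1), $s$ is defined on this skeleton, so $s\pi f$ bounds. Both $f$ and $s\pi f$ carry a simplex $\tau$ into a Rips complex of $\pi^{-1}(\pi f\tau)$. The same induction gives a homotopy between them, at a scale independent of $f$. ∎

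### 3.2. The coset complex

Let $\mathfrak X(\Gamma)$ be the poset of pairs $(S,g\Gamma_S)$, ordered by inclusion in both entries. It is directed, hence contractible. Let $\mathfrak X_a(\Gamma)$ be the part where $|S|\le a$.

**Lemma 3.3.** *In any fixed range of dimensions, the systems $\{\mathfrak X_a(\Gamma)\}$ and $\{R_a(\Gamma)\}$ are homotopy equivalent up to increasing $a$, compatibly with passage to quotients.*

*Proof.* Choosing a point in each coset gives a map $\mathfrak X_a\to R_a$, unique up to contiguity. In the other direction, choose $S(g)$ of size $\|g\|$ with $g\in\Gamma_{S(g)}$. Send a simplex $\sigma\ni g$ to $(S_\sigma,g\Gamma_{S_\sigma})$, where $S_\sigma=\bigcup_{x,y\in\sigma}S(x^{-1}y)$. This is a map of posets, and $|S_\sigma|$ is bounded in terms of $a$ and $\dim\sigma$.

On Rips complexes, the composite and the inclusion are both carried by the full simplices on the cosets $g\Gamma_{S_\sigma}$. For the other composite, take a chain with maximum $(S,g\Gamma_S)$ whose chosen points form $\sigma\ni g$. Both the maximum and the image of the chain lie below $(S\cup S_\sigma,g\Gamma_{S\cup S_\sigma})$, and this gives the homotopy. ∎

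For the height function $|S|$, the descending link of $(S,g\Gamma_S)$ is isomorphic to the poset
$$\operatorname{lk}_S=\{(T,x\Gamma_T):T\subsetneq S,\ x\in\Gamma_S\}.$$
Discrete Morse theory and Lemma 3.3 give:

**Corollary 3.4.** *If $\operatorname{lk}_S$ is $q$-connected whenever $|S|$ is large, then $\Gamma$ is coarsely $q$-connected.*

For example, a direct sum of copies of any group, normed by the number of nontrivial coordinates, is tame. Here $\operatorname{lk}_S$ is a subdivided join of $|S|$ nonempty sets.

Call a $\mathbb Z\Sigma$-module *small* if it is a subquotient of a finite direct sum of modules $\mathbb Z[I^m]$, $m\ge0$.

**Lemma 3.5.** *A small module is tame, for any compatible support structure by finitely generated groups.*

*Proof.* A finite sum $F$ of modules $\mathbb Z[I^m]$ is tame, since its norm is coarsely equivalent to the number of nonzero coordinates.

Submodules of finitely generated FI-modules over $\mathbb Z$ are finitely generated [CEFN, Theorem A]. Hence every submodule of $F$ is finitely generated over $\mathbb Z\Sigma$. Each generator is fixed by the pointwise stabilizer of a finite set. So every small module has the form $F'/N$, with $F'$ another such sum and $N$ small. Now apply Lemma 3.2(1) and induct on $q$. ∎

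### 3.3. Brown's criterion

In the next two propositions we assume that every $G_S$ is of type $F_\infty$. This is proved in Section 4.

**Proposition 3.6.** *If $G$ is coarsely $q$-connected, where $q\ge0$, then $\mathcal B$ is of type $F_{q+1}$.*

*Proof.* The group $\tilde{\mathcal B}=G\rtimes Q$ acts on $\mathfrak X(G)$ by
$$(g,h)(S,xG_S)=(hS,\,g\bar hx\bar h^{-1}G_{hS}).$$
Every simplex is a translate of a chain $(S_0,G_{S_0})<\dots<(S_j,G_{S_j})$, so each $\mathfrak X_a$ has finitely many orbits of simplices. The stabilizer of this chain is $G_{S_0}\rtimes Q'$, where $Q'$ is the stabilizer of the flag $S_0\subset\dots\subset S_j$. It is of type $F_\infty$ by Lemma 2.3. Theorem A.3 and Lemma 3.3 show that $\tilde{\mathcal B}$ is of type $F_{q+1}$.

The group $K$ is normally generated by two elements. So $\mathcal B$ is finitely generated, and finitely presented if $q\ge1$. Each $H_j(K)$ is finitely generated, by homological stability for wreath products [HW, Proposition 1.6].

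Suppose that $\mathcal B$ is of type $FP_{m-1}$, with $2\le m\le q+1$. Let $Z$ be any product of copies of $\mathbb Z\mathcal B$, and consider
$$E^2_{ij}=H_i(\mathcal B;H_j(K)\otimes Z)\Longrightarrow H_{i+j}(\tilde{\mathcal B};Z).$$
Tensoring with $H_j(K)$ commutes with products, and so does $H_i(\mathcal B;-)$ for $i<m-1$. Hence $E^2_{ij}=0$ for $0<i<m-1$, and $E^2_{0j}=\prod H_j(K)$. As $\tilde{\mathcal B}$ is of type $FP_m$, the edge maps $E^2_{0j}\to H_j(\tilde{\mathcal B};Z)$ are isomorphisms for $j<m$. This forces $E^2_{m-1,0}=0$. By the Bieri–Eckmann criterion [Br, §1], $\mathcal B$ is of type $FP_m$. ∎

**Proposition 3.7.** *Let $\Gamma$ be a quotient of $G$ by a tame normal subgroup, with every $\Gamma_S$ of type $F_\infty$. Let $\mathcal N$ be a $\mathbb Q\Gamma$-module whose coinvariants under the finitary permutations of $I\setminus S$ are finite-dimensional for every $S$. If $\mathcal B$ is of type $FP_p$, then $H_p(\Gamma;\mathcal N)$ is finite-dimensional.*

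*Proof.* We use rational coefficients, so that coinvariants under the locally finite group $K$ are exact. As the kernel in Proposition 2.2, $K$ acts on $\mathfrak X(G)$ and $\mathfrak X(\Gamma)$, commuting with left translations.

The group $\mathcal B$ acts on the acyclic complex $\mathfrak X(G)/K$. Its stabilizers are quotients of groups of type $F_\infty$ by locally finite groups, so they are of type $FP_\infty$ over $\mathbb Q$. By Theorem A.3, the system $\tilde H_j(\mathfrak X_a(G))_K$ is essentially trivial for $j<p$. By Lemmas 3.2(1) and 3.3, classes in $\tilde H_j(\mathfrak X_a(\Gamma))$ lift to $G$ after a uniform increase of $a$. So the same holds for $\Gamma$.

The complexes $C_a=C_*(\mathfrak X(\Gamma),\mathfrak X_a(\Gamma))_K$ therefore have essentially trivial homology in degrees at most $p$. By the hyperhomology spectral sequence, the system $H_p(\Gamma;C_a\otimes\mathcal N)$ is essentially trivial. Hence, for large $a$, the map
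$$H_p^\Gamma(\mathfrak X_a(\Gamma)/K;\mathcal N)\to H_p(\Gamma;\mathcal N)$$
is onto.

The complex $\mathfrak X_a(\Gamma)/K$ has finitely many orbits of cells. The stabilizer of a standard cell is generated by $\Gamma_{S_0}$ and the image of the stabilizer $K'\subset K$ of a flag $S_0\subset\dots\subset S_j$. Its homology is $H_*(\Gamma_{S_0};\mathcal N)_{K'}$. This is finite-dimensional in each degree, because the permutations of $I\setminus S_j$ lie in $K'$ and centralize $\Gamma_{S_0}$. ∎

## 4. Mapping class groups

### 4.1. Linear $\Sigma$-groups

A *standard module* has the form $V=A_0\oplus\bigoplus_{i\in I}A$, where $A_0$ and $A$ are finitely generated abelian groups or finite-dimensional rational vector spaces. A *standard submodule* has the form $A_0'\oplus\bigoplus A'$, with $A_0'\subset A_0$ and $A'\subset A$.

Put $V_S=A_0\oplus\bigoplus_SA$ and $GL(V)=\bigcup_S\operatorname{Aut}(V_S)$, where automorphisms are extended by the identity. A *linear $\Sigma$-group* is a subgroup $\Gamma\subset GL(V)$ normalized by $\Sigma$, with $\Gamma_S=\Gamma\cap\operatorname{Aut}(V_S)$. If $A=0$ its norm vanishes, so it is tame.

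A *standard form* consists of the following data:

- a graded standard rational space $V=V_0\oplus\bigoplus_IU$, whose part of degree $a$ is written $V^a$;
- a $\Sigma$-invariant nondegenerate $\epsilon$-symmetric form, $\epsilon=\pm1$, which pairs $V^a$ with $V^{n-a}$ and makes the summands orthogonal;
- a family $\delta$ of $\Sigma$-invariant functionals $\delta^a:V^a\to\mathbb Q$, each of which is either zero or nonzero on $U^a$.

Let $\mathbf C_S$ be the algebraic group of graded isometries of $V_S$ that preserve $\delta$. A linear $\Sigma$-group $\Delta$ is *full* if it preserves a graded standard lattice and each $\Delta_S$ is an arithmetic subgroup of $\mathbf C_S$.

We call the form *split* unless $n$ is even, $\epsilon=1$, and $U^{n/2}$ is definite and nonzero. We say that it has *index $p$* if it is concentrated in degree $n/2$, $\epsilon=1$, $U$ is positive definite and nonzero, and $V_0$ has negative index $p$.

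The following three theorems are proved in Sections 5–8.

**Theorem 4.1.** *If $A_0$ and $A$ are finite, every linear $\Sigma$-group is tame.*

**Theorem 4.2.** *Let $\Delta$ be full.*

- *(a) If the form is split, then $\Delta$ is tame.*
- *(b) If the form has index $p\ge2$, then $\Delta$ is coarsely $(p-2)$-connected.*

**Theorem 4.3.** *Let $\Delta$ be full, for a form of index $p\ge1$. Let $\mathrm{or}$ be the character describing its action on orientations of negative $p$-planes. Then $H_p(\Delta;V^{\otimes s}\otimes\mathrm{or})$ is infinite-dimensional for some $s$.*

We recall some facts about arithmetic groups [Bo, BS]. They are of type $F_\infty$, and an algebraic homomorphism maps an arithmetic group to an arithmetic subgroup of its image. The level 3 congruence subgroup of $GL_m(\mathbb Z)$ is neat, so each of its subgroups has connected Zariski closure.

It follows that an ascending chain of arithmetic subgroups of $GL_m(\mathbb Z)$ stabilizes. Indeed, the Zariski closures of the level 3 parts stabilize, and after that the indices are bounded. Consequently, if a $\Sigma$-group maps onto a linear $\Sigma$-group on a lattice, and its support subgroups have arithmetic images, then the groups $\Gamma\cap\operatorname{Aut}(V_S)$ are arithmetic too. So Observation 3.1 applies.

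### 4.2. The Torelli group

Let $\mathcal I(W_S)\subset\operatorname{Map}(W_S)$ be the subgroup acting trivially on homology with all coefficients, and let $\mathcal I=\varinjlim\mathcal I(W_S)\subset G$.

**Proposition 4.4.** *Each $\mathcal I(W_S)$ is polycyclic, and $\mathcal I$ is tame.*

*Proof.* Write $W=W_S$, with Postnikov sections $\rho_j:W\to W[j]$. Let $\mathcal I_j$ consist of the $f\in\mathcal I(W)$ with $\rho_jf\simeq\rho_j$ relative to $\partial W$. These are normal subgroups, and $\mathcal I_1=\mathcal I(W)$.

The relative homotopy classes of maps to $W[j]$ lying over $[\rho_{j-1}]$ form one orbit of
$$H^j(W,\partial W;\pi_jW)\cong H_{n-j}(W;\pi_jW).$$
Precomposition with an element of $\mathcal I(W)$ is the identity on this group. So the difference between $\rho_jf$ and $\rho_j$ defines a homomorphism from $\mathcal I_{j-1}$ to a quotient of $H_{n-j}(W;\pi_jW)$, with kernel $\mathcal I_j$.

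The group $\mathcal I_n$ consists of the classes homotopic to the identity relative to the boundary. Pseudoisotopy implies isotopy for $W$ [Ce], so $\mathcal I_n$ is a quotient of the structure group $\mathcal S_\partial(W\times[0,1])$. Surgery theory [Wa] gives an exact sequence of groups
$$L_{n+2}(\mathbb Z)\to\mathcal S_\partial(W\times[0,1])\to[S^1\wedge(W/\partial W),\mathsf{G/O}]_*.$$
The first term is cyclic. The last has a finite filtration whose factors are subquotients of the groups $H_{n-j}(W;\pi_{j+1}(\mathsf{G/O}))$. Thus $\mathcal I(W)$ is polycyclic.

All of this is natural under conjugation and under extension by the identity along $W_S\subset W_T$. Put $W_\infty=\bigcup W_S$. In the limit, $\mathcal I$ has a finite $\Sigma$-invariant series. Each factor is cyclic with trivial action, or a subquotient of some $H_*(W_\infty;\pi)$, where $\pi$ is a finitely generated trivial module or $\pi_jW_\infty$. The cellular chain groups of the wedge $W_\infty$ are finite sums of copies of $\mathbb Z$ and $\mathbb Z[I]$. By Lemmas 3.2 and 3.5, it suffices to show that $\pi_jW_\infty$ is small.

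Collapsing the summands $Y_i$ gives commuting idempotents, and hence a decomposition $\pi_jW_\infty=\bigoplus_T\pi_j^T$. Here $\pi_j^T$ is finitely generated, and is $\pi_j$ of the total fibre of the cube of collapse maps out of $W_T$. This cube is strongly cocartesian and its initial maps are 2-connected. By the higher Blakers–Massey theorem [Go, Theorem 2.3], it is $(|T|+1)$-cartesian. So $\pi_j^T=0$ for $|T|\ge j$, and $\pi_jW_\infty$ is small. ∎

### 4.3. The action on homology

We use Sullivan's theorem in the following form.

**Theorem 4.5** ([Su, Theorems 10.3 and 13.3]). *Let $M$ be closed and simply connected, of dimension $n\ge5$. Let $\mathbf G\subset GL(H_*(M;\mathbb Q))$ be the Zariski closure of the automorphisms induced by those rational self-equivalences that fix the fundamental class and the Pontryagin classes. Then the image of $\operatorname{Map}(M)$ is an arithmetic subgroup of $\mathbf G$.*

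The case $n=5$ is included. Indeed, the corresponding statement for homotopy equivalences holds in all dimensions. Those fixing the Pontryagin classes permute the finitely many elements of the structure set with rationally trivial normal invariant, and the stabilizer of the base point is realized by diffeomorphisms.

Together with Proposition 4.4, this shows that $G_S$ is an extension of an arithmetic group by a virtually polycyclic group. So $G_S$ is of type $F_\infty$.

Let $H=\tilde H_*(W_\infty;\mathbb Q)$, with its intersection form. Let $P\subset H$ be the Hurewicz image, which is a standard subspace. Let $\wp$ be the family of functionals given by the Pontryagin classes.

Define $P'\subset P$ degree by degree: it is $P\cap\ker\wp$ in the degrees where $\wp$ vanishes on the spherical classes of $Y_i$, and it is $P$ in the other degrees. This is a $G$-invariant standard subspace. Put
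$$V=P'/\operatorname{rad}P'=V_0\oplus\bigoplus U.$$
Let $\delta^a$ be induced by $\wp$ if $\wp$ vanishes on $\operatorname{rad}P'$ in degree $a$, and let it be zero otherwise.

Changing signs outside the middle degree does not affect graded isometries. So $V$ becomes a standard form, with $\epsilon=-1$ exactly when $n\equiv2\pmod4$. For $S\ne\emptyset$, the natural map
$$P_S\cap\ker\wp\to V_S\cap\ker\delta\tag{2}$$
is onto. In a degree where $\wp$ is nonzero on the radical, one sees this by correcting a lift with a radical element.

**Lemma 4.6.** *The image of $G$ in $GL(V)$ is full.*

*Proof.* By Stasheff's theorem [St] (see [BM, §3]), $W_S$ has a minimal Quillen model $(\mathbb L,\partial)$, generated by $s^{-1}H_S$, in which the boundary sphere is represented up to sign by the quadratic element $\omega$ dual to the intersection form. The space $P_S$ consists of the linear parts of cycles.

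We use Kontsevich's description of the derivations that annihilate $\omega$ ([Ko]; see [BM] for the graded case). Let $\lambda(\mathbb L)$ be the target of the universal invariant symmetric form $(\ ,\ )$ on $\mathbb L$. Cyclic differentiation assigns to $F\in\lambda(\mathbb L)$ a derivation $X_F$ with $X_F\omega=0$, and $[\theta,X_F]=\pm X_{\theta F}$ for every derivation $\theta$ with $\theta\omega=0$. On quadratic words, this is the usual identification of tensors with infinitesimal isometries.

If $\xi$ and $\eta$ are cycles, then $\partial(\xi,\eta)=0$, so $X_{(\xi,\eta)}$ commutes with $\partial$. Hence every graded infinitesimal isometry of $H_S$ with image in $P_S\cap\ker\wp$ is the linear part of a degree zero derivation that commutes with $\partial$ and annihilates $\omega$. Such a derivation preserves $\wp$.

Automorphisms of $(\mathbb L,\partial)$ that fix $\omega$ give rational self-equivalences of the capped manifold. So these infinitesimal isometries lie in the Lie algebra of the group $\mathbf G$ of Theorem 4.5. By (2), they map onto the Lie algebra of $\mathbf C_S$. The image of $G_S$ is therefore arithmetic in $\mathbf C_S$. ∎

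**Lemma 4.7.** *An element of $G$ that acts trivially on homology modulo 3 preserves each summand of the standard space $H/P$.*

*Proof.* This time take as the minimal model of $W_S$ the free product $\mathbb L$ of minimal models $\mathbb L_i$, $i\in S\cup\{0\}$, of the wedge summands. Let $\theta$ be a degree zero derivation commuting with the differential. For $i\ne j$, the composite
$$\mathbb L_i\to\mathbb L\xrightarrow{\theta}\mathbb L\to\mathbb L_j$$
is a chain map that kills brackets. By minimality it sends generators to cycles. So the off-diagonal blocks of the linear part of $\theta$ have image in $P$.

Thus the identity component of the image of $\operatorname{Aut}(\mathbb L,\partial)$ in $GL(H_S)$ preserves the summands of $H/P$. By neatness, our element lies in this component. ∎

**Lemma 4.8.** *A linear $\Sigma$-group $D$ on a lattice is tame if it preserves each summand and every $D_S$ is arithmetic.*

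*Proof.* The image of $D$ in $\operatorname{Aut}(A_0)$ is an ascending union of arithmetic groups. It is therefore finitely generated, hence bounded. By Lemma 3.2, we may assume that $D\subset\bigoplus_I\operatorname{Aut}(A)$.

Let $D'$ be the intersection of $D$ with one factor, and $D''$ its projection to that factor. The group $D''$ is finitely generated, for the same reason as before. Taking commutators of elements whose supports meet in one index gives $[D'',D'']\subset D'$. So $D/\bigoplus D'$ is a small module, while $\bigoplus D'$ is tame. ∎

### 4.4. Proof of Theorem 1.1

Put $V''=V^{n/2}$ if $4\mid n$ and $U^{n/2}$ is definite and nonzero, and put $V''=0$ otherwise. Write $V=V'\oplus V''$, so that $V'$ is split. Let $m$ be a multiple of 3 that annihilates the torsion in the homology of $O$ and $Y$. Consider the series
$$G\supset G^1\supset G^2\supset G^3\supset G^4\supset G^5$$
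of successive kernels of the actions on
$$V'',\qquad\bigoplus_{k\mid m}\tilde H_*(W_\infty;\mathbb Z/k),\qquad V',\qquad H/P,\qquad H.$$
Each $G^j\cap G_S$ has arithmetic image in $GL(H_S)$. We claim that $G^1$ is tame.

- $G^1/G^2$ is tame by Theorem 4.1.
- $G^2/G^3$ is full on $V'$, by Lemma 4.6 and because $\mathbf C_S$ is the product of the groups for $V'$ and $V''$. So it is tame by Theorem 4.2(a).
- $G^3/G^4$ is tame by Lemmas 4.7 and 4.8.
- $G^4$ acts trivially on each factor of the standard filtration
$$H\supset P\supset P'\supset\operatorname{rad}P'\supset P'\cap P^\perp\supset0.$$
Indeed, $P/P'$ is detected by $\wp$, and the last two factors embed in the duals of $P/P'$ and $H/P$. Intersecting with the integral lattice, we see that $G^4/G^5$ has a finite series whose factors consist of finitary homomorphisms between standard lattices. These are small.
- $G^5=\mathcal I$. Indeed, the chain complex of $W_S$ is equivalent to a sum of shifts of $\mathbb Z$ and of $\mathbb Z\xrightarrow{k}\mathbb Z$ with $k\mid m$. Homotopy classes of maps between these are detected by the coefficients used above. So $G^5$ is tame by Proposition 4.4.

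Lemma 3.2 now gives the claim.

If $V''$ is zero or definite, then $G/G^1$ acts faithfully on its lattice modulo 3, by Minkowski's lemma. So it is tame by Theorem 4.1. Then $G$ is tame, and $\mathcal B$ is of type $F_\infty$ by Proposition 3.6.

Otherwise, after reversing orientations if necessary, $V''$ has index $p\ge1$ and $G/G^1$ is full. If $p\ge2$, Theorem 4.2(b), Lemma 3.2 and Proposition 3.6 show that $\mathcal B$ is of type $F_{p-1}$. For every $p\geq1$, Theorem 4.3 and Proposition 3.7 show that it is not of type $FP_p$.

It remains to compare with $p(O,Y)$ when $4\mid n$. By (2), $b^\pm$ are the limits of the indices of $V_S^{n/2}\cap\ker\delta$. Both are finite if $U^{n/2}=0$, and both are infinite if $U^{n/2}$ is indefinite. If $U^{n/2}$ is positive definite and nonzero, then the vector representing $\delta$ on $V''_S$ is zero or positive for large $S$. So $b^+=\infty$, and $b^-$ is the negative index of $V''$. ∎

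## 5. Frame complexes

From now on $A\ne0$, so that $\Sigma\subset GL(V)$.

**Lemma 5.1.** *Let $\Delta$ be a linear $\Sigma$-group. If $\Delta\Sigma$ is coarsely $q$-connected, then so is $\Delta$.*

*Proof.* If $\Delta\cap\Sigma\ne1$, this intersection contains the alternating group, and $\Delta$ has index at most two in $\Delta\Sigma$.

Otherwise $\Delta\Sigma=\Delta\rtimes\Sigma$. If $g\sigma\in\operatorname{Aut}(V_S)$, then $g\sigma$ commutes with the permutations of $I\setminus S$, and hence so does $\sigma$. Thus $\sigma$ is supported on $S$ and $g\in\Delta_S$. Since the norm is $\Sigma$-invariant, $g\sigma\mapsto g$ is a 1-Lipschitz retraction. ∎

A *summand* of $V_S$ is a pair $v=(v^+:A\to V_S,\ v^-:V_S\to A)$ with $v^-v^+=1$. The coordinate summands are denoted $e_i$. The group $\operatorname{Aut}(V_S)$ acts by $gv=(gv^+,v^-g^{-1})$, and the stabilizer of $e_i$ is $\operatorname{Aut}(V_{S\setminus i})$.

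Write $v\perp w$ if $v^-w^+=w^-v^+=0$. In that case the *swap*
$$s_{vw}=1-(v^+-w^+)(v^--w^-)$$
exchanges $v$ and $w$, and fixes every summand orthogonal to both. If $u,v,w$ are pairwise orthogonal, then
$$s_{vw}=s_{vu}s_{wu}s_{vu}.\tag{3}$$
The *defect* $\operatorname{df}\tau$ of a finite set $\tau$ of summands is $|\tau|$ minus the largest size of a pairwise orthogonal subset.

**Proposition 5.2.** *Let $\Sigma\subset\Gamma\subset GL(V)$ and $q\ge0$. Suppose that for all large $S$ we are given a $\Gamma_S$-invariant simplicial complex whose vertices are summands of $V_S$. Call its simplices, including the empty one, generic. Assume:*

1. *$\{e_i:i\in T\}$ is generic for every $T\subsetneq S$.*
2. *$s_{vw}\in\Gamma$ whenever $v$ and $w$ are orthogonal vertices.*
3. *For every $m$, the following holds when $|S|$ is large. Given a set $B$ of at most $m$ vertices and a generic $\tau\subset B$ with $\operatorname{df}\tau\le q+1$, there is a vertex $w\notin B$, orthogonal to $\tau$, such that $\rho\cup\{w\}$ is generic for every generic $\rho\subset B$.*

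*Then $\Gamma$ is coarsely $q$-connected.*

*Proof.* We work with labelled vertices $(i,v)$, where $i\in S$ is arbitrary. A set of these is generic if the labels are distinct, and the summands are distinct and form a generic set. Property (3) still holds, since we can choose a new label.

For generic $\tau$, let $\mathcal G(\tau)$ be the complex of sets $\sigma\perp\tau$ with $\sigma\cup\tau$ generic. Let the *frame complex* $\mathcal F(\tau)\subset\mathcal G(\tau)$ consist of the pairwise orthogonal sets.

*Claim.* Let $-1\le j\le q$ and $t\ge0$. If $|S|$ is large, then $\mathcal F(\tau)$ is $j$-connected whenever $|\tau|\le t$ and $\operatorname{df}\tau\le q-j$.

By (3) and Lemma A.1, $\mathcal G(\tau)$ is $j$-connected. The two complexes have the same vertices, which settles $j=-1$. For $j\geq0$, call a simplex $\rho$ *bad* if each of its vertices fails to be orthogonal to some other vertex of $\rho$. Then $\dim\rho\ge1$, the good link of $\rho$ is $\mathcal F(\tau\cup\rho)$, and
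$$\operatorname{df}(\tau\cup\rho)\le\operatorname{df}\tau+\dim\rho.$$
By induction on $j$, this link is $(j-\dim\rho)$-connected. Lemma A.2 proves the claim.

The group $\Gamma_S$ acts on $\mathcal F(\emptyset)$, preserving labels. We show that a simplex $\{(i,v_i)\}_{i\in T}$ with $|T|\le q+2$ can be moved to $\{(i,e_i)\}_{i\in T}$, one vertex at a time. Let $\tau$ be the part already in standard position. By the claim, the next vertex $(i,v_i)$ is joined to $(i,e_i)$ by an edge path in $\mathcal F(\tau)$. The product of the swaps along this path fixes $\tau$ and takes $v_i$ to $e_i$.

The stabilizer of the standard simplex is $\Gamma_{S\setminus T}$. So $\operatorname{lk}_S$ is the barycentric subdivision of the union of the translates of standard simplices, and this union contains the $(q+1)$-skeleton of $\mathcal F(\emptyset)$. Thus $\operatorname{lk}_S$ is $q$-connected, and Corollary 3.4 applies. ∎

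## 6. The frame complex over finite rings

We prove Theorem 4.1 by induction on $|A_0||A|$. By Lemma 5.1, we may assume that the group $\Gamma$ contains $\Sigma$.

Suppose that $\Gamma$ preserves a proper nonzero standard submodule $V_1$. Then it has a series with three factors: a linear $\Sigma$-group on $V/V_1$, one on $V_1$, and a small module of finitary maps $V/V_1\to V_1$. So it is tame. We may therefore assume that $V$ is *simple*, meaning that no such submodule exists. Then $V$ is a vector space over a prime field $\mathbb F_\ell$, and its finitary dual $V^*$ is simple too.

### 6.1. Growth of orbits

In this section, a *module* is a standard subquotient of a finite sum of copies of $V$ and $V^*$. Call a vector *narrow* if the vectors in its $\Gamma$-orbit have a bounded number of nonzero coordinates.

The narrow vectors form an invariant subspace, and this subspace is standard. To see this, write $a_i$ for the vector whose only nonzero entry is $a$, in place $i$. If a narrow vector has entry $a$ in place $i$, then $a_i-a_j$ is narrow. Moreover $ga_i=g(a_i-a_j)+a_j$ for $j$ outside the support of $g$, so $a_i$ is narrow.

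Call a module *wide* if it has no nonzero narrow vector.

**Lemma 6.1.** *Let $E$ be wide. There is $\eta>0$ such that the proportion of vectors in $\Gamma_Sx$ with fewer than $\eta|S|$ nonzero coordinates tends to zero as $|S|\to\infty$, uniformly in $0\ne x\in E_S$.*

*Proof.* We may assume that at least half of the coordinates of $x$ vanish. For some $i\in S$, the projection $x'$ of $x$ to $E_{\{i\}}$ is nonzero. Up to $\Sigma$ there are finitely many possibilities for $x'$.

Since $x'$ is not narrow, Dickson's lemma applied to the multiplicities of entries gives two vectors $u$ and $u+w$ in its orbit. Here $w\ne0$ is supported on places of $I$ where $u$ vanishes. Choose an element taking $u$ to $u+w$, and conjugate it by permutations fixing the support of $u$. This lets us add any number of disjoint copies of $w$, each using a bounded number of new places.

All of this can be done on $i$ and the places where $x$ vanishes, so that $x-x'$ is fixed. Thus $|\Gamma_Sx|\ge2^{c|S|}$ for large $S$, with $c>0$ independent of $x$. For small $\eta$ and large $S$, at most $2^{c|S|/2}$ vectors have fewer than $\eta|S|$ nonzero coordinates. ∎

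If $V$ is wide, Lemma 6.1 shows that the average number of nonzero matrix entries of an element of $\Gamma_S$ grows quadratically in $|S|$. So $V^*$ cannot consist of narrow vectors, and hence is wide. By symmetry, either both $V$ and $V^*$ are wide, or both consist of narrow vectors.

We apply Proposition 5.2 with vertex set $\Omega_S=\Gamma_Se_i$, $i\in S$. If $v=ge_i$ with $g\in\Gamma_S$ and $z\notin S$, then $s_{ve_z}=g\,(i\,z)\,g^{-1}\in\Gamma$. By the swap identity (3), condition (2) holds.

In the narrow case, declare every set generic. Vertices have bounded support, so condition (3) holds with $w$ a coordinate summand. From now on, $V$ and $V^*$ are wide. By the Jordan–Hölder theorem for standard submodules, every module is then wide.

### 6.2. Equidistribution

Summands are vectors in a sum of copies of $V$ and $V^*$. Let $E$ be the smallest invariant standard submodule containing the $e_i$. Put $\zeta=\exp(2\pi\sqrt{-1}/\ell)$.

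**Lemma 6.2.** *The average of $\zeta^{y(w)}$ over $w\in\Omega_S$ tends to zero as $|S|\to\infty$, uniformly over the $y\in E_S^*$ that are not constant on $\Omega_S$.*

*Proof.* Identify $I$ with $\mathbb N$ and take $S=\{1,\dots,k\}$. Suppose that functionals $y_k$ violate the statement for infinitely many $k$. Let $\mu_k$ be the uniform measure on $\Gamma_Sy_k$, viewed in the compact space of all functionals on $E$. Along a subsequence, $\mu_k$ converges to a $\Gamma$-invariant measure $\mu$ whose Fourier transform satisfies $\hat\mu(e_1)\ne0$.

The coordinates indexed by $I$ are exchangeable, even after conditioning on the zeroth coordinate. By de Finetti's theorem, their limiting frequency $\nu$ exists almost surely, and the conditional measure given $\nu$ has the form $\mu_\nu=\nu_0\otimes\nu^{\otimes I}$. Elements of the countable group $\Gamma$ change only finitely many coordinates, so they preserve $\nu$. Hence almost every $\mu_\nu$ is invariant.

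For a set of $\nu$ of positive measure, we have $\hat\mu_\nu(e_1)\ne0$. For such $\nu$, consider the invariant function
$$\phi(x)=|\hat\mu_\nu(x)|=|\hat\nu_0(x_0)|\prod_i|\hat\nu(x_i)|$$
on $E$. The set $D=\phi^{-1}(1)$ is an invariant standard submodule. Since $\phi(e_1)>0$, the image of $e_1$ in $E/D$ is narrow, hence zero. So $D=E$, and $\mu_\nu$ is the point mass at an invariant functional.

There are only finitely many invariant functionals, so one of them, say $y_\infty$, is an atom of $\mu$. However, $y_k-y_\infty$ is nonzero on $E_S$, because $y_k$ is not constant on $\Omega_S$. Apply Lemma 6.1 to this difference. By exchangeability, the $\mu_k$-probability of agreeing with $y_\infty$ in the first $t$ places is at most $(1-\eta)^t+o(1)$. Thus $\mu(\{y_\infty\})=0$, a contradiction. ∎

### 6.3. Proof of Theorem 4.1

For a vertex $v$ and a functional $\alpha$ on $\operatorname{End}(A)^2$, put
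$$y_{\alpha,v}(w)=\alpha(v^-w^+,w^-v^+).$$
For a set $\rho$ of vertices, let $\mathcal L(\rho)\subset E_S^*$ be spanned by the $y_{\alpha,v}$ with $v\in\rho$. Call $\rho$ *generic* if no element of $\mathcal L(\rho)$ is a nonzero constant on $\Omega_S$. A set with a common orthogonal vertex is generic, which gives condition (1).

For condition (3), choose $w\in\Omega_S$ uniformly at random. By Lemma 6.2,
$$\Pr(w\perp\tau)=\frac1{|\mathcal L(\tau)|}\sum_{y\in\mathcal L(\tau)}\mathbb E\,\zeta^{y(w)}\ \ge\ \frac1{|\mathcal L(\tau)|}-o(1),$$
and $|\mathcal L(\tau)|$ is bounded in terms of $m$.

Suppose that $\rho\subset B$ is generic but $\rho\cup\{w\}$ is not. Then $y_{\alpha,w}=c-y$ on $\Omega_S$, for some $\alpha$, some $c\ne0$ and some $y\in\mathcal L(\rho)$. The number of such triples is bounded, and $c-y$ is not the zero function on $\Omega_S$.

Fix $\alpha$. The assignment $w\mapsto y_{\alpha,w}$ is equivariant. If $y_{\alpha,e_i}$ vanishes on all of $\Gamma e_i$, the equation therefore has no solution. Otherwise, for large $S$, some vertex has $y_{\alpha,e_i}\ne0$ and has zero $j$-th coordinate for some $j\in S$. By symmetry, the functions $y_{\alpha,e_i}$, $i\in S$, are then distinct on $\Omega_S$. So $y_{\alpha,w}$ is uniformly distributed over an orbit of at least $|S|$ functions, and the equation holds with probability at most $1/|S|$.

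Also $\Pr(w\in B)\le m/|S|$. So the required $w$ exists when $S$ is large, whatever the defect of $\tau$. Proposition 5.2 shows that $\Gamma$ is tame. ∎

## 7. The frame complex over the integers

We prove the two cases of Theorem 4.2 together, starting with two facts about lattices.

**Observation 7.1.** *If sublattices of $\mathbb Z^t$ and of its dual are each cut out by $m$ linear forms, then the pairing between them has rank at least $t-2m$ modulo every prime. By the Smith normal form, they contain dual sequences of length $t-2m$.*

**Lemma 7.2.** *Let $J$ be a lattice of finite rank with an indefinite integral symmetric form, of rank at least 10 modulo every prime. Let $c\ne0$ be even, and let $\phi:J\to\mathbb Z$ be linear and nonzero modulo every prime dividing $c$. Then $\phi(u)+c\langle u,u\rangle$ takes every integer value.*

*Proof.* Fix a value. It is attained over each $\mathbb Z_\ell$ by Hensel's lemma, using the linear part if $\ell\mid c$ and the quadratic part otherwise. If $\phi$ is nonzero on the radical, the equation reduces to a congruence, and we are done.

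Otherwise, divide by the radical and complete the square. The equation becomes $\langle u+u_0,u+u_0\rangle=e$, with $u_0$ and $e$ rational. If $e\ne0$, we use strong approximation [Ca, Chapter 9, Theorem 1.5]. This says that a nonzero integer represented over every $\mathbb Z_\ell$ by a nondegenerate indefinite integral form in at least four variables has an integral representation approximating given local ones at finitely many primes.

If $e=0$, choose $u_1$ with $\phi(u_1)$ prime to $c$, and a non-isotropic $y\perp u_1$ with $y^\perp$ indefinite. Restrict to a coset of $J\cap y^\perp$ on which $\langle u+u_0,y\rangle\ne0$. The local argument still applies. The new constant is $-\langle u+u_0,y\rangle^2/\langle y,y\rangle\ne0$, so we are in the previous case. ∎

### 7.1. Choice of a lattice

Grouping the indices into blocks of a fixed size, or absorbing finitely many of them into $V_0$, changes the norm by a coarse equivalence. By the four squares theorem, $\langle\kappa\rangle^4\cong\langle1\rangle^4$ over $\mathbb Q$ for every rational $\kappa>0$. We use these facts to choose a lattice $L=A_0\oplus\bigoplus A$.

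*Case (a).* With blocks of size eight, $U$ contains an even unimodular graded lattice $A$. In the symmetric case, we take its middle part to be a sum of copies of $E_8$ and $-E_8$. Since the form is split, $A$ contains a hyperbolic plane in every pair of complementary degrees in which it is nonzero. Choose $A_0$ graded and even.

Let $\mathbb H(A)=X\oplus X'$ be the hyperbolic lattice on the graded group $A$. By Observation 7.1, any $m$ linear forms vanish on some copy of $\mathbb H(A)$ in $\bigoplus_SA$, once $|S|$ is large in terms of $m$. Fix one copy $\mathbb H\subset\ker\delta$.

*Case (b).* With blocks of size four, $U$ has orthogonal bases of any prescribed common positive rational norm. If $\delta\ne0$, Witt's theorem gives such a basis whose sum represents $\delta|_U$. After rescaling, $U$ thus has an orthonormal basis on which $\delta$ is constantly $0$ or $1$. Let $A$ be its span.

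By Meyer's theorem, after enlarging $V_0$ there is a hyperbolic pair $x,x'$ in $V_0\cap\ker\delta$. Choose an integral lattice $A_0$ that has $\mathbb H=\mathbb Zx\oplus\mathbb Zx'=X\oplus X'$ as an orthogonal summand.

In both cases we arrange that $\delta(A_0)\subset\delta(A)$. A principal congruence subgroup of $\Delta$ preserves $L$. By Theorem 4.1 and Lemma 3.2, we may replace $\Delta$ by this subgroup. By the same results, it is enough to treat the kernel $\Delta(M)$ of the action on $L/ML$, for one integer $M\geq1$.

In case (b), we now take the orthonormal basis vectors as a new index set, so that $A=\mathbb Z$. This enlarges $\Sigma$. We shall see that the larger group still normalizes $\Delta(M)$.

### 7.2. Eichler transformations

All maps below are graded, and $*$ denotes the adjoint. Put $J=L\cap\mathbb H^\perp\cap\ker\delta$. Extend a map $f:X\to J$ by zero on $X'\oplus\mathbb H^\perp$, and set
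$$T(f)=\exp(f-f^*)=1+f-f^*-\tfrac12f^*f.$$
This isometry preserves $\delta$. So does $1+c$, for any $c:X\to X'$ with $c^*=-c$. We have
$$T(f)T(f')=T(f+f')\bigl(1+\tfrac12(f'^*f-f^*f')\bigr).$$

The lattice $J$ is generated by vectors of bounded support: subtracting differences $a_i-a_j$ moves any vector into a fixed finite set of places. On boundedly many places, $\Delta$ contains a fixed power of every integral isometry preserving $\delta$. Hence there is an even $N>0$ such that $\Delta$ contains $T(f)$ and $1+c$ whenever $f$ and $c$ are divisible by $N$. We choose $N$ so that this also holds with $X$ and $X'$ exchanged.

Let $\mathcal E\subset\Delta$ be generated by all these elements, for all $\Sigma$-translates of $\mathbb H$. It is normalized by $\Sigma$; in case (b), this is because $\Sigma$ preserves $\mathbb H$ and $J$. Put $M=N^3$.

An isometric embedding $v:A\to L$ is *admissible of colour $i$* if $v\equiv e_i\pmod M$ and $\delta v=\delta e_i$. We identify it with the summand $(v,v^*)$. The next lemma is a congruence version of Eichler's transitivity argument [Ei].

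**Lemma 7.3.** *The admissible embeddings of colour $i$ lie in one $\mathcal E$-orbit.*

*Proof.* *Case (a).* Translate $\mathbb H$ away from the support of $v$, and choose an index $z$ outside both supports. Fix an isomorphism $\iota:A\to X$ of graded groups. For $f=-N(v-e_z)\iota^*:X'\to J$, we have $T(f)v=v+N\iota$. In the same way, $e_i$ is equivalent to $e_i+N\iota$.

Now let $f'=(e_i-v)\iota^{-1}/N$. Then
$$T(f')(v+N\iota)=e_i+N\iota+\beta,$$
where $\beta:A\to X'$ is divisible by $N^2$. This map is isometric, so $\iota^*\beta+\beta^*\iota=0$. Hence $1-\beta\iota^{-1}/N$ lies in $\mathcal E$, and it takes the map to $e_i+N\iota$.

*Case (b).* Write $v=ax+a'x'+v_0$, with $v_0\perp\mathbb H$. For $u\in J$, the transformation associated with $x'\mapsto Nu$ replaces $v_0$ by $v_0+a'Nu$. It replaces $a$ by $N$ provided that
$$\langle v_0,u\rangle+\tfrac12a'N\langle u,u\rangle=a/N-1.$$
For $z$ outside the support of $v$, we have $v_0-e_z\in J$ and $\langle v_0,v_0-e_z\rangle=1-2aa'$. This solves the equation if $a'=0$. If $a'\ne0$, Lemma 7.2 solves it in $J\cap L_S$ for large $S$, because $M\mid a'$ and $J$ has negative index $p-1\geq1$.

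So we may assume that $a=N$, with $v_0$ still congruent to $e_i$ modulo $M$. The transformation associated with $x\mapsto(e_i-v_0)/N$ replaces $v_0$ by $e_i$ and keeps $a=N$. Since $v$ has norm one, the new $a'$ is zero. Thus every admissible vector of colour $i$ is equivalent to $e_i+Nx$. ∎

If $v=ge_i$ with $g\in\mathcal E$, and $z$ is a new index, then $s_{ve_z}=g\,(i\,z)\,g^{-1}\in\mathcal E\cdot(i\,z)$. By the swap identity (3), orthogonal admissible embeddings of colours $i$ and $j$ satisfy $s_{vw}\in\mathcal E\cdot(i\,j)$. As $s_{vw}\equiv(i\,j)$ modulo $M$, we obtain
$$s_{vw}\in\Delta(M)\cdot(i\,j).\tag{4}$$
Taking $v=ge_i$ and $w=ge_j$ for $g\in\Delta(M)$ shows that $\Sigma$ normalizes $\Delta(M)$. By Lemma 5.1, it remains to apply Proposition 5.2 to $\Gamma=\Delta(M)\Sigma$.

### 7.3. Proof of Theorem 4.2

Call a set $\rho$ of admissible embeddings in $L_S$ *generic* if the map
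$$\Phi_\rho:L_S\to A^\rho\oplus\delta(L),\qquad u\mapsto\bigl((v^*u)_{v\in\rho},\delta u\bigr)$$
is onto. The vertices are the $v$ for which $\{v\}$ is generic.

Generic sets have distinct colours. Conversely, if the colours are distinct and do not exhaust $S$, then $\Phi_\rho$ is onto modulo every prime dividing $M$. Condition (1) is clear, and condition (2) is equation (4). For condition (3), let $\tau\subset B$ be given, and choose a colour $j\in S$ not used in $B$.

*Case (a).* There is $u:A\to L_S$ with
$$v^*u=-v^*e_j/M\quad(v\in\tau),\qquad\delta u=0,\qquad e_j^*u\equiv0\pmod M.$$
Indeed, the map $L_S\to A^\tau\oplus\delta(L)\oplus A/MA$ is onto modulo every prime. Then $w_0=e_j+Mu$ is orthogonal to $\tau$. Since $L$ is even,
$$w_0^*w_0=1+M^2(b+b^*)$$
for some $b\in\operatorname{End}(A)$.

Choose a copy $X\oplus X'$ of $\mathbb H(A)$ in $L_S\cap\ker\delta$ that is orthogonal to $B$ and to $w_0$. Choose isomorphisms $\iota:A\to X$ and $\iota':A\to X'$ with $\iota^*\iota'=1$. Then
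$$w=w_0+M(\iota-\iota'b)$$
is admissible of colour $j$ and orthogonal to $\tau$.

Let $\rho\subset B$ be generic. Modulo primes dividing $M$, the map $\Phi_{\rho\cup\{w\}}$ is onto because the colours are distinct. Modulo the other primes it is onto because $\Phi_\rho\iota'=0$ and $w^*\iota'=M$. So condition (3) holds for every $q$.

*Case (b).* Assume that $\operatorname{df}\tau\le p-1$. By Observation 7.1, there are $h,h'\in\mathbb Z^S\cap\ker\delta$, orthogonal to $B$ and to $e_j$, with $\langle h,h'\rangle=1$. We look for $w=e_j+Mu$ with
$$\langle v,u\rangle=-\langle v,e_j\rangle/M\quad(v\in\tau),\qquad\delta u=0,\qquad\langle h',u\rangle=1.$$
Since $\tau$ is generic and we may add multiples of $h$, these conditions define a coset of $J'=\ker\Phi_\tau\cap h'^\perp$. On this coset we must solve
$$\langle e_j,u\rangle+\tfrac M2\langle u,u\rangle=0.$$

We check the hypotheses of Lemma 7.2. Modulo a prime dividing $M$, the functional $\langle e_j,\cdot\rangle$ is independent of those defining $J'$, so it is nonzero on $J'$. The rank of the form on $J'$ is large modulo every prime, by Observation 7.1.

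It remains to see that $J'$ contains a negative vector. Let $\hat\delta\in V_S$ represent $\delta$. If $\delta\neq0$, then $\hat\delta$ has norm $|S|+O(1)$ and pairs to $1$ with every vertex. So, for large $S$, a pairwise orthogonal subset of $\tau$ spans a positive definite space together with $\hat\delta$ and $h'$. The span of $\tau\cup\{\hat\delta,h'\}$ therefore has a positive definite subspace of codimension at most $\operatorname{df}\tau$. Its orthogonal complement $J'\otimes\mathbb Q$ has negative index at least $p-\operatorname{df}\tau\ge1$.

Lemma 7.2 now gives an admissible $w\perp\tau$. Genericity follows as in case (a), because $\Phi_\rho h'=0$ and $\langle w,h'\rangle=M$. So condition (3) holds for $q=p-2$. ∎

## 8. Homology in finite index

We prove Theorem 4.3. Let $L=A_0\oplus\bigoplus A$ be an invariant lattice, scaled to be integral. Put $\mathcal N=V^{\otimes s}\otimes\mathrm{or}$, where $s\ge1$ will be chosen below. For vectors $b$ and $x$, write
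$$(b\wedge x)z=\langle x,z\rangle b-\langle b,z\rangle x.$$

### 8.1. Special cycles

Let $L_1$ be a nondegenerate integral lattice of finite rank and negative index $p$. Let $\mathcal D(L_1)$ be the contractible manifold of negative $p$-planes in $L_1\otimes\mathbb R$. Orthogonal projection of a vector $y\ne0$ defines a section of the tautological bundle, transverse to zero. Its zero set $\mathcal D_y$ is a co-oriented submanifold of codimension $p$, which is empty unless $\langle y,y\rangle>0$.

For each $m>0$, the family of $\mathcal D_y$ with $y\in L_1$ of norm $m$ is locally finite. Intersecting with
$$\sum_{\langle y,y\rangle>0}t^{\langle y,y\rangle}\,\mathcal D_y\otimes y^{\otimes s}$$
and pairing the coefficients defines a linear map
$$\Theta_{L_1}:H_p\bigl(\mathrm O(L_1);(L_1\otimes\mathbb Q)^{\otimes s}\otimes\mathrm{or}\bigr)\to\mathbb Q[[t]].$$
This is a generating series of the kind studied in [KM, FM]. We do not need its modularity.

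Let $L_2$ be positive definite, with theta series $\theta_{L_2}$. The section associated with $y_1+y_2\in L_1\oplus L_2$ restricts on $\mathcal D(L_1)$ to the section associated with $y_1$. Terms with $y_1=0$ pair trivially with the coefficients, since $s\ge1$. So a class $c$ coming from $L_1$ satisfies
$$\Theta_{L_1\oplus L_2}(c)=\Theta_{L_1}(c)\,\theta_{L_2}.\tag{5}$$

The maps $\Theta_{L_S}/\theta_A^{|S|}$ therefore assemble into a linear map $\Theta:H_p(\Delta;\mathcal N)\to\mathbb Q[[t]]$. Let $C_S$ be the stabilizer of $L_S$ in $\mathbf C_S$. Since $\Delta_S$ has finite index in $C_S$, the image of $\Theta$ contains the values on all homology classes of $C_S$. We show that this image is infinite-dimensional.

Fix $S$ so large that $V_S\cap\ker\delta$ contains $p$ mutually orthogonal hyperbolic pairs $x_i,x_i'$, which is possible by Meyer's theorem. Their orthogonal complement $F\subset V_S$ is positive definite. We may assume that $\dim F>p+1$.

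**Lemma 8.1.** *For some $s\ge1$, there is a homology class $c$ of $C_S$ with $\Theta_{L_S}(c)\ne0$.*

*Proof.* The computation is a topological version of the boundary restriction formula of Funke–Millson [FM]. Let $Z$ be the span of the $x_i$, and let $\bar L\subset F$ be the projection of $L_S\cap Z^\perp$.

Choose nonzero pairwise orthogonal $\lambda_1,\dots,\lambda_p\in F\cap\ker\delta$, and put
$$u(\xi)=\exp\sum_i\xi_i\,\lambda_i\wedge x_i,\qquad\xi\in\mathbb R^p.$$
This is a homomorphism. After scaling the $\lambda_i$, we have $u(\mathbb Z^p)\subset C_S$. It fixes the orthogonal complement $F'\subset F$ of the $\lambda_i$. So each $\phi\in F'^{\otimes s}$ gives a class $c=[\mathbb R^p/\mathbb Z^p]\otimes\phi$.

Represent this torus by the orbit of the negative plane spanned by the vectors $Rx_i-x_i'$, where $R>0$. If $y\in L_S$ has norm $m$ and $\mathcal D_y$ meets the orbit, then $m\ge2R\sum_i\langle y,x_i\rangle^2$. For fixed $m$ and large $R$, this forces $y\perp Z$. The equations for an intersection point are then
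$$\langle y,x_i'\rangle+\xi_i\langle y,\lambda_i\rangle=0\qquad(1\le i\le p).$$
As $y$ runs over the lifts of a given $\bar y\in\bar L$, the constant terms run over a coset of a fixed lattice in $\mathbb R^p$. So the contribution of $\bar y$ is the degree of an affine map of tori. This gives
$$\Theta_{L_S}(c)=\kappa\sum_{\bar y\in\bar L}\Bigl(\prod_i\langle\bar y,\lambda_i\rangle\Bigr)\langle\bar y^{\otimes s},\phi\rangle\,t^{\langle\bar y,\bar y\rangle},\qquad\kappa\ne0.$$

Choose $\bar y_0\in\bar L$ not orthogonal to $F\cap\ker\delta$. For a generic choice of the $\lambda_i$, every $\langle\bar y_0,\lambda_i\rangle$ is nonzero. Also, the projection of $\bar y_0$ to $F'$ is nonzero, and differs from the projections of the finitely many other vectors of the same norm. Take a polynomial on $F'$ without constant term that is $1$ at the first projection and $0$ at the others. One of its homogeneous components gives the required $s$ and $\phi$. ∎

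### 8.2. Neighbouring lattices

**Lemma 8.2.** *There are $k\geq1$ and an integral lattice $L'\subset U^k$ with $\theta_{L'}\ne\theta_A^k$, and an isometry $L_S\oplus L'\cong L_S\oplus A^k$ that preserves $\delta$.*

*Proof.* We use Kneser's neighbours [Kn]. Write $x=x_1$ and $x'=x_1'$, and choose an integer $e\geq1$ with $ex,ex'\in L_S$. Let $a_0$ be a shortest nonzero vector of $A$. Choose an odd prime $\ell\equiv1\pmod{e^2}$ that does not divide $\langle a_0,a_0\rangle$. Put $k=2\ell^2$ and
$$a=(a_0,-a_0,\dots,a_0,-a_0)\in A^k\cap\ker\delta.$$

Let $L_1$ be an integral lattice, and let $y\in L_1$ satisfy $\ell^2\mid\langle y,y\rangle$ and $\langle y,L_1\rangle\not\subset\ell\mathbb Z$. Set
$$L_1(y)=\{z\in L_1:\ell\mid\langle y,z\rangle\}+\mathbb Z\,y/\ell.$$
This integral lattice depends only on the line spanned by $y$ modulo $\ell$.

Let $L'=A^k(a)$. A vector of $L'\setminus A^k$ has $k$ nonzero coordinates in $\ell^{-1}A$, so its norm is at least $2\langle a_0,a_0\rangle$. Moreover, $(a_0,0,\dots,0)\notin L'$. Thus $L'$ has fewer vectors of norm $\langle a_0,a_0\rangle$ than $A^k$, and the theta series differ.

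Now let $L_1=L_S\oplus A^k$, so that $L_1(a)=L_S\oplus L'$. Put $b=(a_0,-a_0,0,\dots,0)$. For $m\in2e^2\mathbb Z$, the isometries $\exp(m\,b\wedge x)$ and $\exp(m\,a\wedge x')$ preserve $L_1$ and $\delta$. Modulo $\ell$, one of the first kind takes $a$ to $a+x$, and one of the second kind takes $a+x$ to $x$. Hence $L_1(a)\cong L_1(ex)$, compatibly with $\delta$.

Finally, consider the isometry with $x\mapsto x/\ell$ and $x'\mapsto\ell x'$ which fixes their orthogonal complement. It preserves $\delta$. It takes $L_1$ to $L_1(ex)$ locally at $\ell$, and it preserves $L_1[1/\ell]$ because $\ell\equiv1\pmod{e^2}$. So it takes $L_1$ to $L_1(ex)$. ∎

*Proof of Theorem 4.3.* Applying Lemma 8.2 repeatedly gives isometries
$$L_S\oplus(L')^j\cong L_S\oplus A^{kj}$$
that preserve $\delta$. Transport the class $c$ of Lemma 8.1 along them. By (5), the image of $\Theta$ contains
$$\frac{\Theta_{L_S}(c)}{\theta_A^{|S|}}\left(\frac{\theta_{L'}}{\theta_A^k}\right)^j\qquad\text{for all }j\ge0.$$
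The first factor is nonzero, and the ratio in parentheses is not constant. So these series are linearly independent. ∎

## Appendix A. Connectivity tools

The first lemma is well known; see [Ba] for explicit bounds.

**Lemma A.1.** *For every $q$ there is $m$ with the following property. Let $X$ be a nonempty simplicial complex in which every full subcomplex on at most $m$ vertices lies in the star of a vertex. Then $X$ is $q$-connected.*

*Proof.* Let $B_\emptyset$ consist of a base vertex. For a simplex $\sigma$ of dimension at most $q$, define $B_\sigma$ inductively by adding a cone vertex to $\sigma\cup\bigcup_{\tau\subsetneq\sigma}B_\tau$. The sizes of these sets are bounded in terms of $q$. The full subcomplexes that they span are cones, and they carry both the inclusion of the $q$-skeleton and the constant map. ∎

**Lemma A.2** (Bad simplex argument; [HV, §2.1], [ABFPW, Proposition A.7]). *Let $X$ be a $q$-connected simplicial complex with a family of bad simplices, such that the union of two bad faces of a simplex is bad. The good link of a bad simplex $\rho$ consists of those $\sigma\in\operatorname{lk}\rho$ for which every bad face of $\sigma\cup\rho$ lies in $\rho$. If each good link is $(q-\dim\rho)$-connected, then the subcomplex of simplices without bad faces is $q$-connected.*

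A direct system of groups is *essentially trivial* if each term maps trivially to some later term.

**Theorem A.3** (Brown [Br, Theorems 2.2 and 3.2]). *Let a group act on a contractible CW-complex, with cell stabilizers of type $F_\infty$. Let $X_a$ be an exhaustion by invariant cocompact subcomplexes. The group is of type $FP_k$ if and only if $\{\tilde H_j(X_a)\}$ is essentially trivial for all $j<k$. If it is finitely generated, then it is finitely presented if and only if $\{\pi_1(X_a)\}$ is essentially trivial.*

The homological statement holds, with the same proof, over $\mathbb Q$. In that version the complex need only be rationally acyclic, and the stabilizers of type $FP_\infty$ over $\mathbb Q$.
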